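\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\title{A Short Proof of Non-convergence for Asynchronous Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaggard, Lutz, Schapira, and Wright showed that a system of self-independent nodes with bounded recall can be driven to oscillate by a fair schedule whenever it has two limit states. We give a one-page, self-contained proof of their theorem, including the case of time-dependent reaction functions. Earlier proofs classify histories by their outcomes under all fair schedules. Ours colors each state by the outcome of a single synchronous run, and it builds the oscillation from one repeated step that activates a cyclic interval of nodes.
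\end{abstract}

\section{Introduction}

Players in a game, gates in a circuit, and Internet routers all repeatedly react to one another without a common clock. Jaggard, Lutz, Schapira, and Wright~\cite{JLSW} found a general obstacle to convergence in such settings. If every node ignores its own actions and remembers only a bounded part of the past, then the existence of two limit states is enough for some fair schedule to keep the system moving forever.

Their proof is a \emph{valency} argument. It calls a history \emph{committed} if all of its fair continuations have the same limit, and it has four lemmas. The first passes to a larger system with $1$-recall. The second shows that fair trajectories of a convergent system become committed. The third finds an uncommitted history. The fourth, an induction along an arbitrary fair schedule inside a proof by contradiction, shows that any given node can eventually be activated without causing commitment.

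We prove the same theorem without the notion of commitment. For nodes that react only to the current state, we color each state according to whether the \emph{synchronous} dynamics lead from it to a chosen fixed point. A node is \emph{pivotal} if activating it alone changes the color. Activating all nodes never changes the color, so if we add nodes to a pivotal one in cyclic order, some node changes the color back. That node becomes the next pivot. The pivot thus travels around the nodes forever, which gives fairness and non-convergence together. Longer recall and dependence on time are then handled by letting the scheduler wait.

\section{Related Work}\label{sec:related}

\noindent{\bf Proofs of non-convergence.} The theorem first appeared, in a slightly different model, in work of Jaggard, Schapira, and Wright~\cite{JSW}, following a result of Sami, Schapira, and Zohar~\cite{SSZ} on interdomain routing. We use the formulation of~\cite{JLSW}. Dolev et al.~\cite[Theorem~3.1]{DELSZ} treat stateless protocols, which have neither memory nor a clock, and obtain a stronger fairness guarantee for them. They analyze attractor regions in a graph whose vertices record a state and a countdown for every node. The proofs in~\cite{JSW,JLSW,DELSZ} are all valency arguments in the manner of Fischer, Lynch, and Paterson~\cite{FLP}.

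We keep several elementary devices from~\cite{JLSW}. These are the use of idle steps (their Lemma~1), moving one node away from a limit state and back (their Lemma~2), merging two adjacent states by one activation (their Observation~2), and changing a state or an activation set one node at a time (their Lemmas~3 and~4).

\medskip\noindent{\bf Consensus without valency.} The idea of replacing valency by a comparison of specific runs is due to V\"olzer~\cite{Volzer}. The argument closest to ours is the consensus impossibility proof of Gafni and Losa~\cite{GL}, which builds on his. Our pivotal nodes are analogues of their $p$-dependent configurations; Section~\ref{ssec:consensus} gives the details. What we add is a version of this invariant for self-independent dynamics, the cyclic order that makes the schedule fair, and a pigeonhole reduction from bounded recall. No result from these papers is assumed below.

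\section{Asynchronous Dynamic Interaction}\label{sec:model}

We recall the model of~\cite{JLSW}, writing $[n]=\{1,\ldots,n\}$.

\begin{definition}
An \emph{interaction system} has nodes $1,\ldots,n$ with finite action spaces $A_1,\ldots,A_n$. A \emph{state} is an element of $A=A_1\times\cdots\times A_n$, and a \emph{history} is a nonempty finite sequence of states. Node $i$ has a \emph{reaction function} $f_i$ from histories to $A_i$, and we put $f=(f_1,\ldots,f_n)$.
\end{definition}

\subsection{Fairness and Convergence}

\begin{definition}
A \emph{schedule} $\sigma$ assigns to each time $t\geq1$ a possibly empty set $\sigma(t)\subseteq[n]$ of \emph{activated} nodes. It extends an initial history $(a^0,\ldots,a^\ell)$ to an infinite \emph{trajectory} by the rule
\[
a^t_i=\begin{cases}f_i(a^0,\ldots,a^{t-1})&\text{if }i\in\sigma(t),\\ a^{t-1}_i&\text{otherwise,}\end{cases}
\qquad t>\ell.
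\]
The schedule and the trajectory are \emph{fair} if every node is activated infinitely often.
\end{definition}

\begin{definition}
A trajectory \emph{converges} to $a$ if it is eventually constant at $a$. A \emph{limit state} is a state to which some fair trajectory converges. The system is \emph{convergent} if all of its fair trajectories converge.
\end{definition}

\subsection{Restrictions on Reaction Functions}

\begin{definition}
The function $f_i$ is \emph{self-independent} if $f_i(H)$ does not depend on the $i$th coordinates of the states in $H$. It has \emph{$k$-recall} if, on histories of length $t\geq k$, it depends only on $t$ and the last $k$ states. It has \emph{bounded recall} if it has $k$-recall for some $k\geq1$.
\end{definition}

We use similar language for a map $F:A\to A$, calling it \emph{self-independent} if, for each $i$, the coordinate $F(x)_i$ does not depend on $x_i$. For $S\subseteq[n]$, let $F_S(x)$ be the state that agrees with $F(x)$ on $S$ and with $x$ elsewhere.

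\section{General Non-convergence Result}\label{sec:main}

\begin{theorem}[Jaggard, Lutz, Schapira, and Wright~\cite{JLSW}]\label{thm:main}
If all reaction functions of an interaction system are self-independent and have bounded recall, and the system has two distinct limit states, then it is not convergent.
\end{theorem}

\subsection{Proof of Main Theorem}\label{ssec:proof}

Lemma~\ref{lem:sweep} produces an oscillation for a single map. Observation~\ref{obs:wait} lets the scheduler carry it out in the given system.

\begin{lemma}\label{lem:sweep}
Let $F:A\to A$ be self-independent, with fixed points $a\neq b$. Then there is a sequence of states $x^0,x^1,\ldots$ that is not eventually constant, such that $x^m=F_{S_m}(x^{m-1})$ for sets $S_1,S_2,\ldots$ of which any $n$ consecutive ones cover $[n]$.
\end{lemma}

\begin{proof}
Color a state $x$ \emph{red} if the sequence $x,F(x),F(F(x)),\ldots$ reaches $a$, and \emph{blue} otherwise. Then $a$ is red, $b$ is blue, and $F(x)$ always has the color of $x$. Call node $i$ \emph{pivotal} at $x$ if $F_{\{i\}}(x)$ and $x$ have different colors. Self-independence gives the following fact.
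\begin{quote}
$(*)$ If $y$ and $z$ have different colors and agree outside coordinate $j$, then $j$ is pivotal at one of them.
\end{quote}
Indeed, $F_{\{j\}}(y)=F_{\{j\}}(z)$, and this state cannot match both $y$ and $z$ in color.

Change $a$ into $b$ one coordinate at a time. Some step changes the color, so $(*)$ provides a state $x^0$ with a pivotal node.

Now suppose that $i$ is pivotal at the current state $x$. Reading node labels modulo $n$, consider
\[
F_{\{i\}}(x),\quad F_{\{i,i+1\}}(x),\quad\ldots,\quad F_{\{i,\ldots,i+n-1\}}(x)=F(x).
\]
The last of these states has the color of $x$, and the first does not. Hence $F_{\{i,\ldots,j-1\}}(x)$ and $F_{\{i,\ldots,j\}}(x)$ have different colors for some $j$ with $i<j<i+n$. By $(*)$, node $j$ is pivotal at one of these two states. Make that one the next state, and repeat with $j$ in place of $i$.

Each step advances the pivot from $i$ to some $j>i$ and activates all of $i,\ldots,j-1$. Any $n$ consecutive steps therefore activate every node. If the sequence were eventually constant at $z$, it would follow that $F(z)=z$. But every state in the sequence has a pivotal node, and a fixed point has none.
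\end{proof}

Now take a system as in Theorem~\ref{thm:main}, and choose $k$ so that every node has $k$-recall. For $t\geq k$, define a self-independent map $F^{(t)}:A\to A$ by
\[
F^{(t)}(x)=f(\underbrace{x,\ldots,x}_{t\text{ copies}}).
\]
If the $k$ states before time $t$ all equal $x$, then activating $S$ at time $t$ leads to $F^{(t)}_S(x)$. Call a map \emph{recurrent} if it equals $F^{(t)}$ for infinitely many $t$. There are only finitely many maps $A\to A$, so $F^{(t)}$ is recurrent for all large $t$.

\begin{obs}\label{obs:wait}
If $G$ is recurrent and $S\subseteq[n]$, then from any history ending in $x$ the scheduler can move the system to $G_S(x)$, activating the set $S$ on the way.
\end{obs}

\begin{proof}
Activate no node for $k$ steps, keep waiting until a time $t$ with $F^{(t)}=G$, and then activate $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\neq b$ be limit states, and let $F$ be a recurrent map. If $F$ fixes both, use Observation~\ref{obs:wait} to follow the sequence of Lemma~\ref{lem:sweep}, starting from the history $(x^0)$. The resulting trajectory is fair and does not converge.

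Otherwise we may assume, after renaming, that $F(a)_1\neq a_1$. A fair trajectory converging to $a$ activates each node $j$ at arbitrarily late times without leaving $a$. So $F^{(t)}(a)_j=a_j$ for infinitely many $t$, and some recurrent map $G^j$ satisfies $G^j(a)_j=a_j$. Starting from the history $(a)$, use Observation~\ref{obs:wait} to apply
\[
F_{\{1\}},\quad G^1_{\{1\}},\quad G^2_{\{2\}},\quad\ldots,\quad G^n_{\{n\}}
\]
in turn. The first move leaves $a$ by changing coordinate $1$. The second returns to $a$, because $G^1$ is self-independent, and the others stay at $a$. Repeating this cycle forever gives a fair trajectory that does not converge.
\end{proof}

\subsection{Scope of the Construction}\label{ssec:scope}

The proof is now complete. We illustrate it and record two things that it also gives.

\begin{example}
Let $n\geq2$, and let each node play the logical OR of the other nodes' current bits, as in an example of~\cite{JSW}. Take $a=(0,\ldots,0)$ and $b=(1,\ldots,1)$. Then $a$ is the only red state, and $i$ is pivotal exactly at the $i$th unit vector. The construction passes a single $1$ around the nodes by activating $\{i,i+1\}$, then $\{i+1,i+2\}$, and so on.
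\end{example}

\noindent{\bf Bounded asynchrony.} Suppose that the $k$-recall reaction functions do not depend on $t$. Then all the maps $F^{(t)}$ equal one map $F$, which fixes every limit state. Starting from $k$ copies of $x^0$, we can make the moves of Lemma~\ref{lem:sweep} at times $k,2k,\ldots$, so every node is activated in each window of $nk$ steps. For $k=1$ this is nearly optimal, since the system in the example converges under all schedules with a window shorter than $n-1$~\cite{JSW}. Dolev et al.~\cite{DELSZ} obtain the window $n-1$ for stateless protocols.

\medskip\noindent{\bf Metric state spaces.} A footnote in~\cite{JLSW} extends the theorem to convergence in a metric on an infinite $A$, provided that each limit state $z$ has a committed neighborhood. We take this to mean a neighborhood $U$ such that all fair continuations of any history ending in $U$ converge to $z$.

For this variant, give states a time stamp. Start from $k$ copies of a state and activate nodes only at times $k,2k,\ldots$, so that activating $S$ leads from $(x,t)$ to $(F^{(t)}_S(x),t+k)$. Color $(x,t)$ red if activating all nodes at times $t,t+k,\ldots$ gives convergence to $a$, and blue otherwise. Then $(a,k)$ is red, $(b,k)$ is blue, and activating all nodes preserves color. Call a node pivotal if activating it alone changes the color. Fact $(*)$ holds for pairs with equal time stamps, so the construction in Lemma~\ref{lem:sweep} yields a fair trajectory with a pivotal node at every activation. This trajectory cannot converge. If it did, it would enter a committed neighborhood, where all fair continuations have the same limit and so no node is pivotal.

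\subsection{Connection to Consensus Protocols}\label{ssec:consensus}

Gafni and Losa~\cite{GL} study synchronous rounds in which one process may fail to send some of its messages. They call a configuration \emph{$p$-dependent} if its failure-free run and the run in which $p$ stays silent reach different decisions. They then find the next dependent configuration along a chain of adjacent ones, and $(*)$ corresponds to their Lemma~5.

The two settings hide a node's state in opposite ways. In theirs it is hidden by silencing the node forever. Here it is erased by activating the node once, which is why a single coloring suffices. Their adversary also has no obligation to be fair, so the chain may be taken in any order. In Lemma~\ref{lem:sweep}, the cyclic order is what guarantees that no node is neglected.

\section{Conclusions and Future Research}

Non-convergence of self-independent, bounded-recall dynamics follows from a two-coloring of the states, one repeated step, and waiting. Two questions are left open by this proof.

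\medskip\noindent{\bf Finding the oscillation efficiently.} Each step of Lemma~\ref{lem:sweep} needs $O(\log n)$ color evaluations by binary search, but one evaluation may require a very long synchronous run. Given two fixed points and a circuit for $F$, how hard is it to find a state from which a fair oscillation is possible?

\medskip\noindent{\bf Longer recall.} For reaction functions with $k$-recall that ignore the time, how far can the window of $nk$ steps be shortened?

\end{document}
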